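\documentclass[prb,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Unpaired Weyl Points in Three-dimensional Ultracold Atomic Gases without Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a lattice, the charges of the Weyl points between two adjacent bands add up to zero. Laser-dressed atoms in free space escape this rule, and a four-level scheme with net charge one is known. Here, the net charge in every band gap is determined for $N$ levels coupled by generic plane waves. It is given exactly by a sum of laser phases over triangles formed by the recoil momenta, and it is independent of all detunings and coupling strengths. The lowest gap carries at most $N-3$ units of charge, so a stable net charge $C\neq0$ requires $|C|+3$ levels. A solvable scheme attains this bound for every $N$. Its lowest gap contains either a single multifold node or exactly $N-3$ Weyl points of equal chirality. In higher gaps, the largest charge is governed by the number of $k$-sets of the recoil momenta and grows faster than $N^2$. The charges of all gaps together cancel.
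\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1929, Weyl wrote down an equation for a massless fermion of one handedness~\cite{Weyl}. Half a century later, Nielsen and Ninomiya showed that such a fermion cannot occur alone on a lattice~\cite{NN}. A Weyl point is a monopole of the Berry curvature, and the monopoles in a band gap must have zero total charge because the Brillouin zone has no boundary.

In cold atoms, most work on Weyl points concerns optical lattices (see the review~\cite{Review}). Schemes based on laser-assisted tunneling~\cite{Dubcek} and Raman lattices~\cite{XuDuan} were followed by the observation of a single pair of Weyl points~\cite{Wang}. Higher charges are carried by multiple Weyl points~\cite{Fang} and high spin fermions~\cite{Bradlyn}, and triply degenerate points have been proposed in optical lattices~\cite{Zhu,Hu,Lei}. In all these static lattices the charge is compensated within the same gap. Recently, Lin and coworkers proposed to obtain a net chirality by driving a Raman lattice periodically~\cite{Lin}.

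Cold atoms also allow one to do without a lattice, as stressed in Ref.~\cite{Review}. In two dimensions, spin-orbit coupling in free space can be produced by $N$-pod and ring schemes~\cite{Npod,Ring}. Experiments with three levels have observed a single Dirac point~\cite{Huang}, the gap opened by a complex coupling~\cite{Meng} and a half-integer Berry flux~\cite{Valdes}. In three dimensions (3D), Anderson and coworkers found that four levels with tetrahedral recoil momenta give a single Weyl point between the two lowest bands~\cite{Anderson}. They derived it by projecting onto the lowest doublet at strong coupling. Pulsed magnetic gradients give another route to spin-orbit coupling, also for higher spins, in the form of an approximate time-averaged Hamiltonian~\cite{Pulsed}.

Such effective Hamiltonians describe small momenta and cannot tell whether a Weyl point has partners farther away. The same is true of local counts of the Weyl points born from a degeneracy~\cite{Frank}. To our knowledge, no rule replacing the Nielsen-Ninomiya theorem is known for laser-dressed atoms in free space, and no static plane-wave scheme has been shown to have a net charge larger than one.

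In this paper, we find this rule and the optimal schemes. In Sec.~\ref{sec:rule}, we derive an exact sum rule for the net charge in each gap of an $N$-level atom. In Sec.~\ref{sec:bounds}, we show that the largest charge in the lowest gap is $N-3$, and we relate the higher gaps to the $k$-set problem of discrete geometry. In Sec.~\ref{sec:dark}, we construct a scheme that attains $N-3$ and classify all its gapless points at arbitrary coupling strength. Section~\ref{sec:summary} gives a summary and the remaining questions.

\section{Gapless points in free space}
\label{sec:rule}

\subsection{Hamiltonian and net charge}

Let us consider an atom with levels $|1\rangle,\dots,|N\rangle$, in which the lasers coupling levels $j$ and $l$ transfer the momentum ${\bf K}_j-{\bf K}_l$. We set $\hbar=m=1$. A level dependent boost turns the kinetic energy of level $j$ into $({\bf p}-{\bf K}_j)^2/2$ and makes the couplings uniform~\cite{Anderson}. The Hamiltonian is then $p^2/2+H({\bf p})$ with
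\begin{equation}
H({\bf p})=\Omega-\diag({\bf p}\cdot{\bf K}_1,\dots,{\bf p}\cdot{\bf K}_N).
\label{H}
\end{equation}
Here $\Omega$ is an arbitrary Hermitian matrix, whose diagonal contains the detunings and recoil energies. The scalar $p^2/2$ affects neither degeneracies nor eigenstates.

We order the eigenvalues of $H$ as $E_1\le\dots\le E_N$ and say that gap $r$ closes where $E_r=E_{r+1}$. If it is open for all $p\ge R$, its net charge is
\begin{equation}
Q_r=\frac{1}{2\pi}\oint_{p=R}d{\bf S}\cdot
i\sum_{n\le r}\langle\nabla u_n|\times|\nabla u_n\rangle ,
\end{equation}
where the $|u_n\rangle$ form a local orthonormal frame of the lowest $r$ bands. A Weyl point with effective Hamiltonian $d_0+{\bf d}\cdot{\bm\sigma}$ in this gap contributes its chirality, the sign of $\det(\partial{\bf d}/\partial{\bf p})$.

We call the charge \emph{stable} if the gap stays open outside one fixed ball under all sufficiently small changes of $\Omega$ and the ${\bf K}_j$. The integer $Q_r$ is then unaffected by such changes. Without stability, an arbitrarily small error in the lasers can bring in gapless points from infinity.

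For $N\le3$, one component of ${\bf p}$ enters $H$ only through a scalar. Degeneracies then form infinite lines, and there is no nonzero net charge. We therefore take $N\ge4$. Unless stated otherwise, we also assume that no four of the ${\bf K}_j$ are coplanar.

\subsection{Loop phases and the sum rule}

A cyclically ordered triple of levels $f=(a,b,c)$ has a normal vector and a loop product,
\begin{align}
{\bm\nu}_f&=({\bf K}_b-{\bf K}_a)\times({\bf K}_c-{\bf K}_a),\\
L_f&=\Omega_{ab}\Omega_{bc}\Omega_{ca}.
\end{align}
Reversing the order flips ${\bm\nu}_f$ and conjugates $L_f$. As in discrete geometry~\cite{Matousek}, we call $f$ a $j$-facet if exactly $j$ recoil momenta lie strictly on the positive side of its plane, the side to which ${\bm\nu}_f$ points. The set $F_j$ of $j$-facets is empty unless $0\le j\le N-3$. In particular, $F_0$ consists of the outward oriented faces of the convex hull of the ${\bf K}_j$.

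We call gap $r$ \emph{generic} if $\mathrm{Im}\,L_f\neq0$ for every $f$ in $F_{r-1}\cup F_{r-2}$. Couplings that do not occur in these triangles are arbitrary and may vanish. Our main result is the following.

\emph{The charge of a generic gap is stable and equals}
\begin{equation}
Q_r=\frac{1}{2\pi}\Big[\sum_{f\in F_{r-2}}\!\!\Arg L_f-\!\!\sum_{f\in F_{r-1}}\!\!\Arg(-L_f)\Big],
\label{rule}
\end{equation}
\emph{where $\Arg$ takes values in $(-\pi,\pi)$.}

For $r=1$, Eq.~(\ref{rule}) has the form of a discretized Chern number~\cite{Fukui,Sangiri}. Those formulas use overlaps of eigenstates on a sufficiently fine mesh. Here the link variables are the bare laser couplings, the mesh is the polyhedron of recoil momenta, and no diagonalization is needed.

Let us first check that each sum in Eq.~(\ref{rule}) is a multiple of $2\pi$, using the standard alternation property of facets~\cite{Matousek}. Rotate an oriented plane by a full turn about the line through ${\bf K}_a$ and ${\bf K}_b$. For a suitable sense of rotation, each other point ${\bf K}_c$ enters the positive side at the triangle $(a,b,c)$ and leaves it at $(b,a,c)$. The triangle is a $j$-facet when the number of points on the positive side steps between $j$ and $j+1$. Over a full turn, there are equally many such steps up and down.

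Hence the directed edges $ab$ and $ba$ occur equally often in $F_j$. It follows that $|F_j|$ is even and that $\prod_{f\in F_j}L_f=\prod_{f\in F_j}(-L_f)$ is a product of factors $|\Omega_{ab}|^2$. The right-hand side of Eq.~(\ref{rule}) is thus an integer, and it is locally constant while the gap is generic.

\subsection{Gapless points at large momenta}
\label{sec:large}

We start with the three levels of a triangle $f=(a,b,c)$ with $L_f\ne0$. Up to a scalar, their Hamiltonian is
\begin{equation}
h(x,y)=\Omega^{(f)}-\diag(0,x,y),
\label{h}
\end{equation}
where $\Omega^{(f)}$ is the corresponding block of $\Omega$, $x={\bf p}\cdot({\bf K}_b-{\bf K}_a)$ and $y={\bf p}\cdot({\bf K}_c-{\bf K}_a)$. This is the model of Refs.~\cite{Huang,Meng,Valdes}. It has a degenerate eigenvalue $\epsilon$ exactly when
\begin{equation}
h-\epsilon=s\,ww^\dagger,\qquad s=\pm1,
\label{rankone}
\end{equation}
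for some vector $w$. Then $L_f=s|w_aw_bw_c|^2$. The lower two bands touch for $s=1$, and the upper two for $s=-1$.

Conversely, let $L_f$ be real with sign $s$. A rephasing of the levels makes all three couplings real with sign $s$. Equation~(\ref{rankone}) then holds if and only if $h_{aa}-\epsilon=\Omega_{ab}\Omega_{ca}/\Omega_{cb}$, and cyclically. There is therefore exactly one degenerate point, which we denote by $(x_f,y_f)$.

These points account for all distant gapless points of $H$, in the following sense.

\emph{Take a sequence of schemes converging to one with no four coplanar momenta and with $L_f\ne0$ on $F_{r-1}\cup F_{r-2}$. Suppose that gap $r$ closes along this sequence at momenta with $p\to\infty$. Then the limiting scheme has a triangle $f$ with}
\begin{equation}
f\in F_{r-1},\ L_f>0\quad\text{or}\quad f\in F_{r-2},\ L_f<0,
\label{wall}
\end{equation}
\emph{such that ${\bf p}/p\to{\bm\nu}_f/|{\bm\nu}_f|$ and $(x,y)\to(x_f,y_f)$ along a subsequence.}

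To prove this, let $E$ be the degenerate eigenvalue and $\xi_l$ the diagonal entries of $H-E$. Pass to a subsequence on which ${\bf p}/p$ tends to a unit vector ${\bf n}$ and every $\xi_l$ has a finite or infinite limit. Let $J$ be the set of levels with a finite limit, and let $j$ be the number with limit $-\infty$. Since
\begin{equation}
(\xi_l-\xi_a)/p\to-{\bf n}\cdot({\bf K}_l-{\bf K}_a),
\label{side}
\end{equation}
the limiting momenta of $J$ lie in a plane normal to ${\bf n}$. Hence $|J|\le3$.

The block of $H-E$ outside $J$ is eventually invertible with $j$ negative eigenvalues, and its inverse tends to zero. Eliminating it leaves a Schur complement on $J$ whose off-diagonal entries tend to those of $\Omega$. This complement has a kernel of dimension at least two, so $|J|\ge2$. The numbers of negative eigenvalues of a block and of its Schur complement add, so bands $r$ and $r+1$ are among the bands $j+1,\dots,j+|J|$.

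Suppose that $J=\{a,b\}$. Then $j=r-1$ and the Schur complement vanishes, so $\Omega_{ab}=0$ in the limit. Consider the plane through ${\bf K}_a$ and ${\bf K}_b$ with normal ${\bf n}$. If it contains a third momentum, Eq.~(\ref{side}) shows that it is the plane of a facet in $F_{r-1}\cup F_{r-2}$. Otherwise it has $r-1$ points on its positive side, and we reach such a facet by rotating it about ${\bf K}_a{\bf K}_b$ until it meets a third point. In either case that facet has $L_f=0$, contrary to our assumption.

Thus $J$ is a triangle $f$, which we orient along ${\bf n}$. By Eq.~(\ref{side}) it lies in $F_j$, and $j$ is $r-1$ or $r-2$. The limiting Schur complement has nonzero off-diagonal entries and rank one, so it has the form (\ref{rankone}). This gives $(x,y)\to(x_f,y_f)$. Counting the eigenvalues below $E$ gives $j=r-1$ for $s=1$ and $j=r-2$ for $s=-1$, which is Eq.~(\ref{wall}).

A generic gap has no triangle satisfying Eq.~(\ref{wall}). Its charge is therefore stable.

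\subsection{Derivation of the sum rule}
\label{sec:proof}

Both sides of Eq.~(\ref{rule}) are locally constant, so we may perturb $\Omega$ and assume that no loop product at all is real. Both sides also change sign under $\Omega\to\Omega^*$, since complex conjugation reverses the Berry curvature. It is therefore enough to show that their difference is the same at $\Omega$ and at $\Omega^*$.

We join these two matrices by varying only the phases of the couplings. In the space of phases, the conditions $\mathrm{Im}\,L_f=0$ define hyperplanes, which are distinct for distinct unordered triples. We choose a path that crosses them one at a time. Near the crossing for a triple $\{a,b,c\}$, we may take it to be $\Omega_{ab}(t)=e^{it}\Omega_{ab}(0)$ with $|t|\le\tau$ and all other couplings fixed.

Take a large sphere $p=R$ and regard $t$ as a radial coordinate, so that the sphere sweeps out a shell. By Stokes' theorem, $Q_r(\tau)-Q_r(-\tau)$ is the total charge of gap $r$ in this shell~\cite{Simon}. By Sec.~\ref{sec:large}, for large $R$ the gap can close in the shell only within small fixed balls about the points $(x,y,t)=(x_f,y_f,0)$, near the directions ${\bm\nu}_f$. Here $f$ runs over those orientations of $\{a,b,c\}$ that satisfy Eq.~(\ref{wall}).

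On such a ball, the other levels are separated from $a,b,c$ by energies of order $R$, while the couplings stay bounded. Let $f\in F_j$ and $R\to\infty$. On the boundary of the ball, the projector onto the lowest $r$ bands converges uniformly to the projector onto $j$ bare levels and the lowest $r-j$ bands of $h$. The charge in the ball is thus the chirality of the degeneracy of $h$ in the coordinates $(x,y,t)$. These coordinates are right-handed, because $\nabla x\times\nabla y={\bm\nu}_f$ points outward.

To find this chirality, we rephase the levels so that $w$ in Eq.~(\ref{rankone}) has positive entries. Put $u=w/|w|$, and choose real orthonormal vectors $e,e'$ with $e\times e'=u$. They span the degenerate subspace. To first order,
\begin{align}
\delta h={}&ist\,w_aw_b\big(|a\rangle\langle b|-|b\rangle\langle a|\big)\nonumber\\
&-\diag(0,\delta x,\delta y).
\end{align}
With $z_l=e_l+ie'_l$, its projection $d_0+{\bf d}\cdot{\bm\sigma}$ has
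\begin{align}
d_z+id_x&=-\tfrac12\big(z_b^2\,\delta x+z_c^2\,\delta y\big),\\
d_y&=-s\,w_aw_bu_c\,t .
\end{align}
Orthonormality gives $z_b^*z_c=-u_bu_c+iu_a$. Therefore
\begin{align}
\det\frac{\partial(d_x,d_y,d_z)}{\partial(x,y,t)}
&=-\tfrac14 s\,w_aw_bu_c\,\mathrm{Im}\big[(z_b^*z_c)^2\big]\nonumber\\
&=\tfrac12 s\,w_aw_b\,u_au_bu_c^2 ,
\end{align}
and the chirality is $s$. The opposite orientation $(b,a,c)$ is treated in the same way, with $t\to-t$.

We conclude that $Q_r$ changes in two ways as the phase of $L_f$ increases. It gains $1$ when $f\in F_{r-1}$ and $L_f$ crosses the positive real axis. It loses $1$ when $f\in F_{r-2}$ and $L_f$ crosses the negative real axis. These are exactly the jumps of $-\Arg(-L_f)/2\pi$ and $\Arg L_f/2\pi$, respectively. The difference of the two sides of Eq.~(\ref{rule}) is thus constant along the path, which proves the sum rule.

\section{Net charges of $N$-level atoms}
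\label{sec:bounds}

According to Eq.~(\ref{rule}), detunings and intensities can move Weyl points and create them in pairs, but cannot change the net charge of a generic gap. In this section, we determine how large that charge can be.

\subsection{Total charge}

Suppose that all gaps are generic, and add Eq.~(\ref{rule}) over $r$. Each of its two sums then contains every triangle once in each orientation. Opposite orientations cancel, giving
\begin{equation}
\sum_{r=1}^{N-1}Q_r=0 .
\label{neutral}
\end{equation}
This is the part of fermion doubling that survives in free space. A charge that is unpaired in its own gap is compensated in other gaps.

For example, the tetrahedral scheme of Ref.~\cite{Anderson} has the same loop phase $\pm\pi/2$ on all four faces. The set $F_1$ consists of the reversed faces, and Eq.~(\ref{rule}) gives $(Q_1,Q_2,Q_3)=\pm(1,0,-1)$. The partner of its Weyl point lies between the two upper bands. These charges persist at any nonzero coupling strengths and any detunings.

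\subsection{The lowest gap}
\label{sec:lowest}

Let $N_h\le N$ be the number of vertices of the convex hull of the recoil momenta.

\emph{As $\Omega$ varies, the charge of a generic lowest gap takes precisely the integer values with}
\begin{equation}
|Q_1|\le N_h-3 .
\label{bound1}
\end{equation}

By Euler's formula, the hull has $2N_h-4$ triangular faces. Each contributes less than $1/2$ in magnitude to Eq.~(\ref{rule}). Hence $|Q_1|<N_h-2$, which gives the bound.

To attain it, choose a point ${\bf o}$ inside the hull that lies on no plane through three momenta. Let ${\bf n}_j$ be the unit vector from ${\bf o}$ toward ${\bf K}_j$, and let $|{\bf n}_j\rangle$ be the spin-$1/2$ state polarized along it. We set
\begin{equation}
\Omega_{jl}=\langle{\bf n}_j|{\bf n}_l\rangle\qquad(j\ne l),
\label{coherent}
\end{equation}
up to positive amplitudes. Taking the trace of a product of three spin projectors gives
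\begin{align}
4L_f={}&1+{\bf n}_a\cdot{\bf n}_b+{\bf n}_b\cdot{\bf n}_c+{\bf n}_c\cdot{\bf n}_a\nonumber\\
&+i\,{\bf n}_a\cdot({\bf n}_b\times{\bf n}_c).
\end{align}
The imaginary part is nonzero, and it is positive when ${\bf o}$ lies on the negative side of $f$. In that case the phase is the Pancharatnam phase~\cite{Pancharatnam},
\begin{equation}
\Arg L_f=\tfrac12\Theta_f,\qquad \Arg(-L_f)=\tfrac12\Theta_f-\pi,
\label{solid}
\end{equation}
where $\Theta_f\in(0,2\pi)$ is the solid angle of the triangle seen from ${\bf o}$. The solid angles of the faces add up to $4\pi$, so
\begin{equation}
Q_1=\frac{(2N_h-4)\pi-2\pi}{2\pi}=N_h-3 .
\label{max1}
\end{equation}
Along the path to $\Omega^*$ used in Sec.~\ref{sec:proof}, $Q_1$ reaches $-(N_h-3)$ in unit steps, because at most one orientation of a triangle belongs to $F_0$. All intermediate values therefore occur.

The bound $|Q_1|\le N-3$ extends to every scheme with a stable charge, including those with coplanar momenta or real loop products. Indeed, an arbitrarily small perturbation makes such a scheme generic without changing $Q_1$. Thus \emph{the smallest number of levels that supports a stable charge $C\ne0$ in the lowest gap is $|C|+3$.}

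\subsection{Higher gaps}

An $r$-set is a subset of $r$ points that a plane strictly separates from the others. Let $\mathcal N_r$ be the number of $r$-sets of the recoil momenta. For points in general position in 3D and $1\le r\le N-1$, it is known that~\cite{AW}
\begin{equation}
\mathcal N_r=\tfrac12\big(|F_{r-1}|+|F_{r-2}|\big)+2 .
\label{ksets}
\end{equation}

\emph{For fixed recoil momenta, the largest charge of a generic gap $r$ satisfies}
\begin{equation}
\tfrac12\mathcal N_r-1\le\max_\Omega|Q_r|\le\mathcal N_r-3 .
\label{boundr}
\end{equation}
\emph{The upper bound holds for all $r$, and the lower bound for $r\le N/4-3$.}

The upper bound follows from Eqs.~(\ref{rule}) and (\ref{ksets}), since each triangle contributes less than $1/2$. It reduces to Eq.~(\ref{bound1}) for $r=1$.

For the lower bound, we use the centerpoint theorem~\cite{Matousek}. It provides a point ${\bf o}$ such that every closed half-space containing ${\bf o}$ contains at least $N/4$ of the momenta. An open half-space with ${\bf o}$ on its boundary then contains at least $N/4-3\ge r$ of them. So ${\bf o}$ stays in the interior of the hull when any $r-1$ or fewer points are deleted. This remains true after a small shift of ${\bf o}$ off all planes through three momenta. A $j$-facet is a face of the hull once its $j$ positive points are deleted. Equation~(\ref{solid}) therefore holds on $F_j$ for all $j\le r-1$.

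We next sum the solid angles by a counting argument known from Refs.~\cite{CS,Welzl}. Take a ray from ${\bf o}$ that misses all segments ${\bf K}_a{\bf K}_b$, and let it cross $m_j$ of the $j$-facets. After deleting any $i\le r-1$ points, the ray crosses exactly one face of the remaining hull. A given $j$-facet is a face of that hull when its $j$ positive points are deleted and its three vertices are kept. Hence
\begin{equation}
\sum_{j=0}^{i}m_j\binom{N-3-j}{i-j}=\binom Ni,\qquad i\le r-1 .
\end{equation}
This triangular system has the solution $m_j=\binom{j+2}{2}$, as one sees from the power series identity
\begin{equation}
\sum_{j\ge0}\binom{j+2}{2}z^j(1+z)^{N-3-j}=(1+z)^N .
\end{equation}
Integrating over the direction of the ray gives $\sum_{f\in F_j}\Theta_f=4\pi\binom{j+2}{2}$.

We now apply the sum rule to the couplings (\ref{coherent}) and to their negatives. Using $\binom{r+1}{2}-\binom r2=r$, we obtain
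\begin{align}
Q_r(\Omega)&=\tfrac12|F_{r-1}|-r,\\
Q_r(-\Omega)&=-\tfrac12|F_{r-2}|-r .
\end{align}
The two charges differ by $\mathcal N_r-2$, so one of them has at least half this magnitude. This proves Eq.~(\ref{boundr}).

For $r\le N/4-3$, maximizing the Weyl charge is therefore equivalent, within a factor of two, to the 3D $k$-set problem. T\'oth constructed point sets with $\mathcal N_r\ge c_1Nr\,e^{c_2\sqrt{\ln r}}$ for $r\le N/2$, where $c_1,c_2>0$ are constants~\cite{Toth}. Their $r$-sets survive a small perturbation into general position. Sharir and coworkers proved $\mathcal N_r=O(Nr^{3/2})$~\cite{SST}, and a recent preprint lowers this exponent slightly~\cite{Cao}. Taking $r=\lfloor N/4\rfloor-3$ for the lower bound, we find that the largest stable charge $Q_{\max}(N)$ in any gap of any $N$-level scheme obeys
\begin{equation}
N^2e^{c\sqrt{\ln N}}\le Q_{\max}(N)\le c'N^{5/2}
\end{equation}
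for large $N$, with constants $c,c'>0$. For comparison, the $N$-band Hamiltonian ${\bf p}\cdot{\bf S}$ has the charges $r(N-r)\le N^2/4$. Plane-wave couplings can exceed this by an unbounded factor.

\section{Gapless points in atoms with dark states}
\label{sec:dark}

The net charge does not fix the number or the kind of the gapless points. In this section, we give a scheme with $Q_1=N-3$ whose lowest gap contains no canceling pairs.

\subsection{A solvable scheme}

Let us couple $N$ ground levels to two excited levels by blue-detuned beams. This extends the $N$-pod scheme, which has one excited level~\cite{Npod}. Both beams addressing level $j$ have the same wave vector. We measure momenta in units of the photon recoil, so that ${\bf K}_j={\bf n}_j$ is a unit vector, and we again assume that no four are coplanar. Adiabatic elimination of the excited levels leads to the model
\begin{equation}
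H_D({\bf p})=\diag(\delta_j-{\bf p}\cdot{\bf n}_j)+V^\dagger V ,
\label{HD}
\end{equation}
with detunings $\delta_j$. The $j$th column $v_j$ of the $2\times N$ matrix $V$ is proportional to the two Rabi frequencies of level $j$. We choose it proportional to $|{\bf n}_j\rangle$, that is,
\begin{equation}
v_jv_j^\dagger=g_j(1+{\bf n}_j\cdot{\bm\sigma}),
\end{equation}
with arbitrary strengths $g_j>0$.

For given $({\bf p},E)$, put $\xi_j=\delta_j-{\bf p}\cdot{\bf n}_j-E$. Let $J$ be the set of levels with $\xi_j=0$, and $\ell$ the number with $\xi_j<0$. \emph{The model has finitely many degeneracies, and they are of the following two kinds.}

(i) \emph{A dark node occurs wherever $|J|=2S+3\ge4$. It joins the bands $\ell+1,\dots,\ell+2S+1$, which split linearly in every direction. From the bottom up, their Chern numbers around the node are $2S,2S-2,\dots,-2S$.}

(ii) \emph{A bright node occurs at each critical point of}
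\begin{equation}
W({\bf p},E)=\sum_jg_j\ln|\xi_j|-E .
\label{W}
\end{equation}
\emph{It is a Weyl point of chirality $-1$ in gap $\ell-1$.}

To see this, we write the eigenvalue equation as
\begin{equation}
\xi_j\psi_j+v_j^\dagger\phi=0,\qquad \phi=V\psi .
\label{eig}
\end{equation}
If $|J|=1$, then $\phi$ is orthogonal to one spinor $v_j$ and determines $\psi$, so there is no degeneracy. If $|J|\ge2$, then $\phi=0$, because any two of the $v_j$ are independent. The eigenvectors are then the dark states supported on $J$, those with $V\psi=0$. They form a space of dimension $|J|-2$. Four equations $\xi_j=0$ determine $({\bf p},E)$, so there are finitely many dark nodes. At a dark node,
\begin{equation}
\langle\psi|H_D-E|\psi\rangle=\sum_{j\notin J}\xi_j|\psi_j|^2+|\phi|^2 ,
\end{equation}
where $\phi$ and the $\psi_j$ with $j\notin J$ can be chosen independently. Hence exactly $\ell$ eigenvalues lie below $E$. It remains to treat the case of empty $J$ and to find the splitting of the dark nodes.

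\subsection{Weyl points}

Let $J$ be empty and $\Xi=\diag(\xi_j)$. Equation~(\ref{eig}) gives $\psi=-\Xi^{-1}V^\dagger\phi$ and $(1+V\Xi^{-1}V^\dagger)\phi=0$. A degeneracy occurs exactly when this $2\times2$ matrix vanishes, that is,
\begin{equation}
\sum_j\frac{g_j}{\xi_j}=-1,\qquad\sum_j\frac{g_j{\bf n}_j}{\xi_j}=0 .
\end{equation}
These are the equations for a critical point of $W$. Functions of this type are familiar from the theory of hyperplane arrangements~\cite{Varchenko}. The Hessian of $W$ in the variables $(E,{\bf p})$ is $-M$, where
\begin{equation}
M=\sum_j\frac{g_j}{\xi_j^2}\begin{pmatrix}1\\{\bf n}_j\end{pmatrix}\begin{pmatrix}1&{\bf n}_j^T\end{pmatrix}
\end{equation}
is positive definite. Each of the finitely many convex regions cut out by the hyperplanes $\xi_j=0$ thus contains at most one bright node.

To identify the gap, consider the matrix
\begin{equation}
\begin{pmatrix}\Xi&V^\dagger\\V&-1\end{pmatrix}.
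\end{equation}
Eliminating its lower block leaves $H_D-E$, whereas eliminating its upper block leaves zero. Comparing the numbers of negative eigenvalues shows that $H_D-E$ has $\ell-2$ of them. The node lies in gap $\ell-1$.

We use $\phi$ as a coordinate on the degenerate subspace. The first order change of $H_D-E$ there is the Hermitian form
\begin{equation}
-\sum_j\frac{g_j}{\xi_j^2}\,(\delta E+\delta{\bf p}\cdot{\bf n}_j)(1+{\bf n}_j\cdot{\bm\sigma}).
\end{equation}
The map from $(\delta E,\delta{\bf p})$ to its four Pauli coefficients is $-M$, which has a positive determinant. Passing to an orthonormal basis by a matrix $T$ multiplies this determinant by $|\det T|^4>0$. In that basis the form is $-\delta E+d_0+{\bf d}\cdot{\bm\sigma}$, so the determinant equals $-\det(\partial{\bf d}/\partial{\bf p})$. The chirality is therefore $-1$, which proves (ii).

\subsection{High spin fermions}

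At a small displacement ${\bf q}\ne0$ from a dark node, the first order Hamiltonian is $-\diag({\bf q}\cdot{\bf n}_j)$ projected onto the dark states on $J$. An eigenvector $\psi$ with eigenvalue $\epsilon$ satisfies
\begin{equation}
\sum_{j\in J}(\epsilon+{\bf q}\cdot{\bf n}_j)\,\tilde\psi_j^*\psi_j=0
\label{weak}
\end{equation}
for all these dark states $\tilde\psi$. A nonzero dark state occupies at least three levels, so $|\epsilon|<q$. The circle $\epsilon+{\bf q}\cdot{\bf n}=0$ therefore divides the unit sphere into two caps, centered at $\pm\hat{\bf q}$ with $\hat{\bf q}={\bf q}/q$.

We describe the dark states by stars on this sphere, in the manner of Majorana~\cite{Majorana}. For a homogeneous polynomial $P$ of degree $2S=|J|-3$ in the two components of a spinor, put
\begin{equation}
\psi_j=\frac{P(v_j)}{\Delta_j},\qquad \Delta_j=\prod_{l\in J,\,l\ne j}\det(v_j,v_l).
\label{poly}
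\end{equation}
In a spinor basis with $v_j\propto(1,\zeta_j)^T$, the condition $V\psi=0$ reduces to the Lagrange identities $\sum_j\zeta_j^k/\prod_{l\ne j}(\zeta_j-\zeta_l)=0$ for $0\le k\le|J|-2$. The map $P\mapsto\psi$ is injective, so by dimension it gives all dark states on $J$. The stars of $\psi$ are the $2S$ directions ${\bf n}$ with $P(|{\bf n}\rangle)=0$, counted with multiplicity. They determine $\psi$ up to a factor.

\emph{No star of an eigenvector lies on its circle.} Suppose that one does. Let $\alpha$ be its spinor, and let $\gamma\neq0$ be orthogonal to $\alpha$. Then $P(v)=(\gamma^\dagger v)U(v)$, with a nonzero polynomial $U$ of degree $2S-1$. The matrix $X=\epsilon+{\bf q}\cdot{\bm\sigma}$ obeys $\alpha^\dagger X\alpha=0$, so it can be written as $X=\gamma\beta^\dagger+\beta\gamma^\dagger$ for some spinor $\beta$. In Eq.~(\ref{weak}), take the state $\tilde\psi$ given by $\tilde P(v)=(\beta^\dagger v)U(v)$. Since $v_j^\dagger Xv_j=2g_j(\epsilon+{\bf q}\cdot{\bf n}_j)$, the real part of that equation is
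\begin{equation}
\sum_{j\in J}g_j\,(\epsilon+{\bf q}\cdot{\bf n}_j)^2\,\frac{|U(v_j)|^2}{|\Delta_j|^2}=0 .
\end{equation}
At most three of the ${\bf n}_j$ lie on the circle. Hence $U$ vanishes in at least $2S$ distinct directions, which its degree does not allow.

A degenerate eigenspace would contain a vector with a star at any prescribed point of the circle. All $2S+1$ eigenvalues are therefore distinct for every ${\bf q}\ne0$. The splitting is linear, and the first order Hamiltonian gives the Chern numbers of the exact bands on a small sphere. Moreover, by continuity each band has a fixed number of stars in each cap.

To count these stars for the $k$th band of the node, take ${\bf q}={\bm\nu}_f$, where $f=(a,b,c)$ is a $(k-1)$-facet of the points in $J$. Such a facet exists for $1\le k\le2S+1$, as one sees by rotating a plane about an edge of their hull. The dark state supported on $f$ solves Eq.~(\ref{weak}) with $\epsilon=-{\bf q}\cdot{\bf n}_a$. Its stars are the other $2S$ points of $J$, and $k-1$ of them lie in the cap around $\hat{\bf q}$. The amplitudes of a general dark state on these $2S$ points are free. The form $-\sum_j(\epsilon+{\bf q}\cdot{\bf n}_j)|\psi_j|^2$ thus has $k-1$ negative directions, so this state does belong to band $k$.

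Finally, we slide every star along its meridian to the center of its cap. This deformation is continuous in ${\bf q}$ and preserves the Chern number. It turns $P$ into
\begin{equation}
\det(|\hat{\bf q}\rangle,v)^{k-1}\,\det(|{-\hat{\bf q}}\rangle,v)^{2S-k+1}.
\end{equation}
The states $|{\pm\hat{\bf q}}\rangle$ have Chern numbers $\mp1$, and Chern numbers add under products. Band $k$ therefore has Chern number $2S-2(k-1)$, which proves (i). The node has the Chern numbers of ${\bf q}\cdot{\bf S}$, although its dispersion is in general anisotropic.

The proofs of (i) and (ii) do not use the sum rule, so they provide a check on it. For a regular tetrahedron with equal $g_j$ and $\delta_j=0$, they give a node of charge $+1$ in gap 1 and a node of charge $-1$ in gap 3, both at ${\bf p}=0$. This agrees in sign with Eqs.~(\ref{neutral}) and (\ref{max1}).

\subsection{Nodes with the maximal charge}

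Let the origin lie in the interior of the hull of the beam directions ${\bf n}_j$. All $N$ directions are vertices of the hull, and the couplings $v_j^\dagger v_l$ have the phases of Eq.~(\ref{coherent}). Equation~(\ref{solid}) holds on every face, so the lowest gap is generic and $Q_1=N-3$ for all $g_j$ and $\delta_j$.

\emph{For $\delta_j=0$, the lowest band touches the others only at ${\bf p}=0$, in an $(N-2)$-fold node with $2S=N-3$.} Indeed, four equations $\xi_j=0$ force ${\bf p}=0$ and $E=0$. This is the only dark node, and it contributes $N-3$ to $Q_1$. Any bright node in the lowest gap would lower the total, so the sum rule excludes it. By Sec.~\ref{sec:lowest}, no scheme of the form (\ref{H}) with a stable charge achieves this with fewer than $2S+3$ levels.

Next, choose the directions so that ${\bf n}_N$ shares an edge of the hull with every other vertex. For example, put ${\bf n}_N$ at the north pole and the rest on a regular polygon in the southern hemisphere, and perturb them slightly so that no four are coplanar. Lower level $N$ by setting $\delta_N=-\delta<0$, and keep the other detunings zero. \emph{The lowest gap then contains exactly $N-3$ Weyl points, all of chirality $+1$, and no other gapless point.}

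To see this, note that a dark node involving the lowest band requires all $\xi_j\ge0$, with at least four equalities. The affine function $-{\bf p}\cdot{\bf n}-E$ is then nonnegative on the hull and positive at ${\bf n}_N$. It can vanish at no more than three vertices. Hence $J$ consists of level $N$ and a face $f=(a,b,c)$ not containing ${\bf n}_N$. Each such face gives one Weyl point, located at
\begin{equation}
{\bf p}_f=\frac{\delta\,{\bm\nu}_f}{{\bm\nu}_f\cdot({\bf n}_a-{\bf n}_N)} .
\label{pos}
\end{equation}
There are $(2N-4)-(N-1)=N-3$ such faces. They account for all of $Q_1$, so bright nodes are again excluded.

The positions (\ref{pos}) do not depend on the laser intensities. Once the kinetic term $p^2/2$ is restored, both bands at ${\bf p}_f$ have slopes of at least $p_f-1$ along ${\bf p}_f$. Since $p_f\ge\delta/2$, all these points are structured (type-II) Weyl points~\cite{XuZhang,Soluyanov} when $\delta>2$.

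The smallest new case has five levels. Take beams along $\pm{\bf e}_z$ and along three directions $120^\circ$ apart in the $(x,y)$ plane, one of them ${\bf e}_x$. At zero detuning, the lowest band has a single gapless point, a triply degenerate node with Chern numbers $(2,0,-2)$. Lowering the level addressed along ${\bf e}_x$ by $\delta$ leaves exactly two Weyl points in the lowest gap. They lie at ${\bf p}=\delta(-2,0,\pm1)/3$ and have the same chirality.

\section{Summary and perspectives}
\label{sec:summary}

We have derived an exact sum rule for the net Weyl charge in every generic gap of an atom dressed by plane waves in free space. The charges cancel when all gaps are added, but an individual gap can carry a large charge. The maximum for the lowest gap is $N-3$, and the tetrahedral scheme is the case $N=4$. A dark-state scheme attains this maximum for every $N$, either as one high spin fermion or as $N-3$ Weyl points of equal chirality. The largest charge in the higher gaps grows faster than $N^2$.

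Two features may help experiments. First, resolving a 3D spectrum is difficult because time-of-flight images integrate over one direction~\cite{Review}. The net charge can be inferred without doing so, since Eq.~(\ref{rule}) needs only the beam geometry and the loop phases of three levels at a time. Second, the states at a dark node have no excited component. They remain degenerate eigenstates with real energy when decay of the excited levels multiplies $V^\dagger V$ by a complex factor. We have not analyzed the frequency selectivity or the heating for a particular atomic species.

Several questions remain open. Our bounds concern stable charges. They do not cover fine-tuned schemes, for instance with coinciding recoil momenta, in which a small perturbation brings in gapless points from infinity. For higher gaps, we have determined the maximum only within a factor of two, and only for $r\le N/4-3$. We also do not know whether $|C|+3$ levels suffice to concentrate a charge $|C|\ge2$ in a single doubly degenerate multiple Weyl point.

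\begin{thebibliography}{99}

\bibitem{Weyl} H. Weyl, Z. Phys. \textbf{56}, 330 (1929).

\bibitem{NN} H. B. Nielsen and M. Ninomiya, Nucl. Phys. B \textbf{185}, 20 (1981).

\bibitem{Review} Y. Xu, \emph{Topological gapless matters in three-dimensional ultracold atomic gases}, arXiv:1812.03756.

\bibitem{Dubcek} T. Dub\v{c}ek \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 225301 (2015).

\bibitem{XuDuan} Y. Xu and L.-M. Duan, Phys. Rev. A \textbf{94}, 053619 (2016).

\bibitem{Wang} Z.-Y. Wang \emph{et al.}, Science \textbf{372}, 271 (2021).

\bibitem{Fang} C. Fang, M. J. Gilbert, X. Dai, and B. A. Bernevig, Phys. Rev. Lett. \textbf{108}, 266802 (2012).

\bibitem{Bradlyn} B. Bradlyn \emph{et al.}, Science \textbf{353}, aaf5037 (2016).

\bibitem{Zhu} Y.-Q. Zhu \emph{et al.}, Phys. Rev. A \textbf{96}, 033634 (2017).

\bibitem{Hu} H. Hu, J. Hou, F. Zhang, and C. Zhang, Phys. Rev. Lett. \textbf{120}, 240401 (2018).

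\bibitem{Lei} Z. Lei, Y. Deng, and C. Lee, \emph{Unpaired topological triply degenerate point for spin-tensor-momentum-coupled ultracold atoms}, arXiv:2112.02323.

\bibitem{Lin} X.-D. Lin, J. Zhang, and L. Zhang, \emph{Proposal for realizing unpaired Weyl points in a three-dimensional periodically driven optical Raman lattice}, arXiv:2602.11935.

\bibitem{Npod} G. Juzeli\=unas, J. Ruseckas, and J. Dalibard, Phys. Rev. A \textbf{81}, 053403 (2010).

\bibitem{Ring} D. L. Campbell, G. Juzeli\=unas, and I. B. Spielman, Phys. Rev. A \textbf{84}, 025602 (2011).

\bibitem{Huang} L. Huang \emph{et al.}, Nat. Phys. \textbf{12}, 540 (2016).

\bibitem{Meng} Z. Meng \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 235304 (2016).

\bibitem{Valdes} A. Vald\'es-Curiel, D. Trypogeorgos, Q.-Y. Liang, R. P. Anderson, and I. B. Spielman, arXiv:1907.08637.

\bibitem{Anderson} B. M. Anderson, G. Juzeli\=unas, V. M. Galitski, and I. B. Spielman, Phys. Rev. Lett. \textbf{108}, 235301 (2012).

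\bibitem{Pulsed} B. M. Anderson, I. B. Spielman, and G. Juzeli\=unas, Phys. Rev. Lett. \textbf{111}, 125301 (2013); Z.-F. Xu, L. You, and M. Ueda, Phys. Rev. A \textbf{87}, 063634 (2013).

\bibitem{Frank} G. Frank, A. P\'alyi, G. Pint\'er, and D. Varjas, \emph{Multifold degeneracy points of quantum systems and singularities of matrix varieties}, arXiv:2507.17485.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry} (Springer, New York, 2002), Sec.~1.4 and Chap.~11.

\bibitem{Fukui} T. Fukui, Y. Hatsugai, and H. Suzuki, J. Phys. Soc. Jpn. \textbf{74}, 1674 (2005).

\bibitem{Sangiri} S. Sangiri and A. Taraphder, \emph{Evaluating Chern topology in discretized Brillouin zones using Bargmann invariants}, arXiv:2610.03104.

\bibitem{Simon} B. Simon, Phys. Rev. Lett. \textbf{51}, 2167 (1983).

\bibitem{Pancharatnam} S. Pancharatnam, Proc. Indian Acad. Sci. A \textbf{44}, 247 (1956).

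\bibitem{AW} A. Andrzejak and E. Welzl, Discrete Comput. Geom. \textbf{29}, 105 (2003).

\bibitem{CS} K. L. Clarkson and P. W. Shor, Discrete Comput. Geom. \textbf{4}, 387 (1989).

\bibitem{Welzl} E. Welzl, Discrete Comput. Geom. \textbf{25}, 351 (2001).

\bibitem{Toth} G. T\'oth, Discrete Comput. Geom. \textbf{26}, 187 (2001).

\bibitem{SST} M. Sharir, S. Smorodinsky, and G. Tardos, Discrete Comput. Geom. \textbf{26}, 195 (2001).

\bibitem{Cao} Y. Cao, H. Qi, and H. Wang, \emph{An $O(nk^{3/2-\varepsilon})$ bound for $k$-sets in three dimensions}, arXiv:2612.48367.

\bibitem{Varchenko} A. Varchenko, Compositio Math. \textbf{97}, 385 (1995).

\bibitem{Majorana} E. Majorana, Nuovo Cimento \textbf{9}, 43 (1932); J. H. Hannay, J. Phys. A \textbf{31}, L53 (1998).

\bibitem{XuZhang} Y. Xu, F. Zhang, and C. Zhang, Phys. Rev. Lett. \textbf{115}, 265304 (2015).

\bibitem{Soluyanov} A. A. Soluyanov \emph{et al.}, Nature \textbf{527}, 495 (2015).

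\end{thebibliography}

\end{document}
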